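\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RxNet}{\mathtt{RxNet}}
\newcommand{\Dynam}{\mathtt{Dynam}}
\newcommand{\SemiAlgRel}{\mathtt{SemiAlgRel}}
\newcommand*{\graysquare}{\textcolor{lightgray}{\blacksquare}}
\newcommand{\maps}{\colon}
\newcommand{\relto}{\nrightarrow}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf Black-Boxing Reaction Networks One Wire at a Time \\}
\vspace{0.3cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The steady states of an open dynamical system impose a relation on the concentrations and flows at its inputs and outputs. Baez and Pollard proved that passing to this relation, or `black-boxing', is a symmetric monoidal functor. We give an elementary proof. To compose two systems, we put them side by side and then join their terminals one wire at a time. The flow along a single wire either cancels outright or is eliminated by adding two equations, and this is all that functoriality requires. The argument uses no colimits of vector spaces, decorated corelations or Kan extensions.
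\end{abstract}

\section{Introduction}
\label{sec:intro}

Open reaction networks, in the sense of Baez and Pollard \cite{BP}, describe chemical systems that exchange matter with their surroundings through specified inputs and outputs. Large networks can be assembled from small ones by attaching outputs to inputs. For example, take two networks with rate constants $r$ and $r'$:
\[ A \stackrel{r}{\longrightarrow} 2B, \qquad\qquad 2C \stackrel{r'}{\longrightarrow} D. \]
Supply $A$ at rate $I$, remove $D$ at rate $O$, and run a `wire' from $B$ to $C$. The wire forces the concentrations of $B$ and $C$ to agree, and it carries some unknown flow $J$. By the law of mass action, both networks are in steady state when
\[ I - rA = 0, \qquad 2rA - J = 0, \qquad J - 2r'C^2 = 0, \qquad r'C^2 - O = 0. \]
A suitable $J$ exists precisely when the sum of the middle two equations holds. Since $C = B$, that sum is
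\[ 2rA - 2r'B^2 = 0, \]
which is the steady state equation for $B$ in the combined network $A \to 2B \to D$.

So, in this example, we may combine the networks before or after finding their steady states. The main theorem of \cite{BP} says that we always may. More precisely, there is a symmetric monoidal `black-boxing' functor
\[ \blacksquare \maps \Dynam \to \SemiAlgRel \]
from open dynamical systems to semialgebraic relations, recording the concentrations and flows that can be seen at the inputs and outputs in steady state.

What makes the general case harder than the example is that many wires can meet at one species, and wires can form cycles. The flows along them must then solve a coupled system of equations. Baez and Pollard find all these flows at once. They prove two inclusions of relations by separate arguments: one uses the universal property of a pushout of sets, while the other carries this pushout into vector spaces, converts it to a coequalizer, and so identifies a kernel with an image. Fong and Sarazola \cite{FS} later gave a second proof, as an application of a general method for building functors from decorated corelations and left Kan extensions.

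Our observation is that the coupled system never needs to be solved. Once the first wire is attached, there is only one system, and every remaining wire runs from that system to itself. We should therefore ask black-boxing to respect a different operation from composition: \emph{linking one output of a system to one of its own inputs}. This involves a single unknown flow, so it is no harder than the example above. And it can be repeated, so it gives the whole theorem.

Section \ref{sec:opendynam} recalls the definition of $\Dynam$, and Section \ref{sec:gray} recalls how reaction networks give morphisms in this category. Section \ref{sec:black}, which is independent of Section \ref{sec:gray}, contains the new proof, including the monoidal part left to the reader in \cite{BP}. Section \ref{sec:conclusions} compares it with earlier arguments. The only theorem invoked in the proof is that of Tarski and Seidenberg, which is already needed to define $\SemiAlgRel$. It is not used in showing that composition is preserved.

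\subsection*{Acknowledgements}

The theorems and the framework are due to Baez and Pollard. The ingredients of our proof are also old. Linking is the feedback, or trace, of Joyal, Street and Verity \cite{JSV}, and it is standard that composition can be recovered from tensor products and iterated traces. Building models by linking terminals in pairs is central to the work of Willems \cite{Willems}. Adding two balance equations to remove the current between them is the `supernode' trick of circuit analysis. The contribution here is to use these ideas to prove the black-boxing theorem.

\section{The category of open dynamical systems}
\label{sec:opendynam}

For a finite set $S$, let $\{e_\sigma\}_{\sigma \in S}$ be the standard basis of $\R^S$. A map of finite sets $f \maps S \to S'$ has a \define{pullback} $f^* \maps \R^{S'} \to \R^S$ and a \define{pushforward} $f_* \maps \R^S \to \R^{S'}$. These are the linear maps with
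\[ f^* c = c \circ f, \qquad f_* e_\sigma = e_{f(\sigma)}. \]
Thus $f^*$ copies coordinates and $f_*$ adds them. Clearly $(gf)^* = f^* g^*$ and $(gf)_* = g_* f_*$, and if $f$ is a bijection then $f^*$ and $f_*$ are inverse to each other.

\begin{defn}
An \define{open dynamical system} $F \maps X \to Y$ is a pair
\[ F = (X \xrightarrow{\;i\;} S \xleftarrow{\;o\;} Y, \; v) \]
where $i$ and $o$ are maps of finite sets and $v \maps \R^S \to \R^S$ is a polynomial vector field. Elements of $S$, $X$ and $Y$ are called \define{species}, \define{inputs} and \define{outputs}. A \define{terminal} is an input or an output.
\end{defn}

Any map $q \maps S \to \bar S$ lets us rename or merge the species of $F$, producing a new system
\[ q \cdot F = (X \xrightarrow{\;qi\;} \bar S \xleftarrow{\;qo\;} Y, \; q_* \circ v \circ q^*). \]
When $q$ is a bijection we call $F$ and $q \cdot F$ \define{equivalent}.

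\begin{defn}
The symmetric monoidal category $\Dynam$ has finite sets as objects and equivalence classes of open dynamical systems as morphisms, with the following operations.
\begin{itemize}
\item The tensor product of objects is disjoint union. The tensor product of $F$ with $F' = (X' \xrightarrow{\;i'\;} S' \xleftarrow{\;o'\;} Y', v')$ is
\[ F \otimes F' = (X + X' \xrightarrow{\;i+i'\;} S + S' \xleftarrow{\;o+o'\;} Y + Y', \; v \oplus v'), \]
where $(v \oplus v')(c,c') = (v(c),v'(c'))$.
\item The composite of $F$ with $F' = (Y \xrightarrow{\;i'\;} S' \xleftarrow{\;o'\;} Z, v')$ is
\[ F'F = (X \xrightarrow{\;qi\;} S +_Y S' \xleftarrow{\;qo'\;} Z, \; q_* \circ (v \oplus v') \circ q^*), \]
where $q \maps S + S' \to S +_Y S'$ is the quotient by the equivalence relation generated by $o(y) \sim i'(y)$ for $y \in Y$.
\item The identities, associators, unitors and braidings are the systems
\[ \hat f = (X \xrightarrow{\;f\;} Y \xleftarrow{\;1\;} Y, \; 0), \]
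where $f \maps X \to Y$ is the bijection of finite sets with the same name.
\end{itemize}
\end{defn}

\noindent
This is the category of \cite[Sec.\ 6]{BP}, with Fong's decorated cospan construction \cite{Fong} written out. We shall use only the formulas above.

\section{The gray-boxing functor}
\label{sec:gray}

To show how black-boxing applies to chemistry, we recall the passage from networks to dynamical systems. The calculation is that of \cite[Sec.\ 7]{BP}.

A \define{reaction network with rates} $R$ on $S$ is a finite set of transitions $\tau$, taken up to renaming, each having a source $s(\tau) \in \N^S$, a target $t(\tau) \in \N^S$ and a rate constant $r(\tau) > 0$. Its vector field is
\[ v^R(c) = \sum_\tau r(\tau)\, c^{s(\tau)} \, (t(\tau) - s(\tau)), \qquad \textrm{where } c^\kappa = \prod_{\sigma \in S} c_\sigma^{\kappa_\sigma}. \]
Write $R + R'$ for the disjoint union of two networks, and $q \cdot R$ for the result of applying $q_*$ to every source and target. The category $\RxNet$ is defined just as $\Dynam$ is, with networks in place of vector fields. The roles of $v \oplus v'$, $q_* \circ v \circ q^*$ and $0$ are played by $R + R'$, $q \cdot R$ and the network $\emptyset$ without transitions.

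\begin{thm}[\textbf{Baez--Pollard}]
Replacing each network $R$ by $v^R$ defines a symmetric monoidal functor $\graysquare \maps \RxNet \to \Dynam$ that is the identity on objects.
\end{thm}

\begin{proof}
We have $v^\emptyset = 0$ and $v^{R+R'} = v^R \oplus v^{R'}$ by inspection. Collecting equal factors in a monomial gives $(q^*b)^\kappa = b^{q_*\kappa}$, so $v^{q \cdot R} = q_* \circ v^R \circ q^*$. Equivalence, composition, tensor products and the structure morphisms are built from these three operations in the same way in both categories, so all are preserved.
\end{proof}

\section{The black-boxing functor}
\label{sec:black}

An observer outside a system sees two numbers at each terminal, a concentration and a flow. Call this pair the \define{reading} at that terminal. The readings at a set $X$ of terminals form the vector space
\[ V_X = \R^X \oplus \R^X. \]

\begin{defn}
The \define{black-boxing} of $F = (X \xrightarrow{\;i\;} S \xleftarrow{\;o\;} Y, v)$ is the set $\blacksquare(F) \subseteq V_X \oplus V_Y$ of tuples $(i^*c, I, o^*c, O)$ for which $c \in \R^S$, $I \in \R^X$ and $O \in \R^Y$ obey the \define{steady state equation}
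\begin{equation}
\label{eq:steady}
v(c) + i_* I - o_* O = 0.
\end{equation}
\end{defn}

\noindent
Renaming species by a bijection only permutes the coordinates of $c$ and the components of Equation \eqref{eq:steady}. So, equivalent systems have the same black-boxing.

A subset of a finite-dimensional real vector space is \define{semialgebraic} if it is a finite Boolean combination of sets $\{p = 0\}$ and $\{p > 0\}$ with $p$ polynomial. By the Tarski--Seidenberg theorem \cite[Thm.\ 2.2.1]{BCR}, a projection $U \oplus V \to V$ carries semialgebraic sets to semialgebraic sets. This makes the following definition possible.

\begin{defn}
The objects of the symmetric monoidal category $\SemiAlgRel$ are finite-dimensional real vector spaces. A morphism $P \maps U \relto V$ is a semialgebraic subset of $U \oplus V$, and its composite with $P' \maps V \relto W$ is
\[ P'P = \{ (\xi,\zeta) : \; (\xi,\eta) \in P \textrm{ and } (\eta,\zeta) \in P' \textrm{ for some } \eta \in V \}. \]
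The tensor product $\oplus$ is the direct sum on objects and the cartesian product on relations. The associators, unitors and braidings are the graphs of the usual linear ones.
\end{defn}

Listing the readings at $X + X'$ is the same as listing those at $X$ and those at $X'$. We use this to identify $V_X \oplus V_{X'}$ with $V_{X+X'}$. The steady state equation of $F \otimes F'$ consists of those of $F$ and $F'$, which share no variables, so
\begin{equation}
\label{eq:tensor}
\blacksquare(F \otimes F') = \blacksquare(F) \oplus \blacksquare(F').
\end{equation}

Now we attach a single wire. This can be done either to a system or to a relation.

\begin{defn}
Fix an input $x \in X$ and an output $y \in Y$, and put $X_0 = X - \{x\}$ and $Y_0 = Y - \{y\}$. The operation $L$ of \define{linking} $y$ to $x$ acts as follows.
\begin{itemize}
\item For a system $F = (X \xrightarrow{\;i\;} S \xleftarrow{\;o\;} Y, v)$, let $i_0, o_0$ be the restrictions of $i,o$ to $X_0, Y_0$, and let $q \maps S \to \bar S$ be the quotient map that identifies $i(x)$ with $o(y)$ and makes no other identification. Then
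\[ LF = (X_0 \xrightarrow{\;qi_0\;} \bar S \xleftarrow{\;qo_0\;} Y_0, \; q_* \circ v \circ q^*). \]
\item For a relation $P \subseteq V_X \oplus V_Y$, keep the elements whose readings at $x$ and $y$ are equal, and erase those two readings. The result is $LP \subseteq V_{X_0} \oplus V_{Y_0}$.
\end{itemize}
\end{defn}

\begin{lem}
\label{lem:link}
For any open dynamical system $F$ and any choice of one input and one output, $\blacksquare(LF) = L\,\blacksquare(F)$.
\end{lem}

\begin{proof}
Put $\sigma = i(x)$ and $\sigma' = o(y)$. For $c \in \R^S$, $I \in \R^{X_0}$ and $O \in \R^{Y_0}$, write
\[ w = v(c) + (i_0)_* I - (o_0)_* O. \]
By definition, $L\,\blacksquare(F)$ consists of the tuples $(i_0^* c, I, o_0^* c, O)$ such that
\[ c_\sigma = c_{\sigma'} \qquad \textrm{and} \qquad w + J e_\sigma - J e_{\sigma'} = 0 \textrm{ for some } J \in \R. \]
The first condition says that $c = q^* b$ for some $b \in \R^{\bar S}$. The second is equivalent to $q_* w = 0$. Indeed, if $\sigma = \sigma'$, both say that $w = 0$. If $\sigma \ne \sigma'$, both say that $w_\sigma + w_{\sigma'} = 0$ and all other components of $w$ vanish (take $J = w_{\sigma'}$).

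Substituting $c = q^*b$, we see that $L\,\blacksquare(F)$ consists of the tuples $((qi_0)^* b, I, (qo_0)^* b, O)$ such that
\[ q_* v(q^* b) + (qi_0)_* I - (qo_0)_* O = 0. \]
This is the definition of $\blacksquare(LF)$.
\end{proof}

\begin{thm}[\textbf{Baez--Pollard}]
\label{thm:black}
The assignments $X \mapsto \R^X \oplus \R^X$ and $F \mapsto \blacksquare(F)$ define a symmetric monoidal functor $\blacksquare \maps \Dynam \to \SemiAlgRel$.
\end{thm}

\begin{proof}
The tuples $(c, i^*c, I, o^*c, O)$ obeying Equation \eqref{eq:steady} form the zero set of finitely many polynomials. Its projection $\blacksquare(F)$ is therefore semialgebraic.

Given $F \maps X \to Y$ and $F' \maps Y \to Z$, write $Y = \{y_1, \dots, y_n\}$. Each $y_k$ appears once as an input and once as an output of $F \otimes F' \maps X + Y \to Y + Z$. Let $L_k$ link these two terminals. Applying $L_1, \dots, L_n$ in turn makes the identifications $o(y_k) \sim i'(y_k)$ one after another, so their quotient maps compose to the quotient map $S + S' \to S +_Y S'$. Since pullback and pushforward respect composition of maps, we get
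\[ F'F = L_n \cdots L_1 (F \otimes F') \]
as morphisms in $\Dynam$. Likewise, for relations $P \maps V_X \relto V_Y$ and $P' \maps V_Y \relto V_Z$,
\[ P'P = L_n \cdots L_1 (P \oplus P'), \]
because two elements of $V_Y$ are equal just when their readings agree at each $y_k$. Using Lemma \ref{lem:link} $n$ times and then Equation \eqref{eq:tensor}, we obtain
\[
\blacksquare(F'F) \;=\; L_n \cdots L_1 \, \blacksquare(F \otimes F')
\;=\; L_n \cdots L_1 \big(\blacksquare(F) \oplus \blacksquare(F')\big)
\;=\; \blacksquare(F') \, \blacksquare(F).
\]

It remains to treat the structure morphisms. For a bijection $f \maps X \to Y$ we have
\[ \blacksquare(\hat f) = \{ (f^*c, I, c, f_* I) : \; c \in \R^Y, \, I \in \R^X \}, \]
the graph of the isomorphism $V_X \to V_Y$ that moves the reading at $x$ to $f(x)$. So $\blacksquare$ preserves identities. Under the canonical isomorphisms $V_X \oplus V_{X'} \cong V_{X+X'}$ and $0 \cong V_\emptyset$, the same formula sends the associators, unitors and braidings for disjoint union to those for direct sum: in each case we just rebracket lists of readings, drop an empty list, or swap two lists. These are the coherence laws for a symmetric monoidal functor, and the required naturality of $V_X \oplus V_{X'} \cong V_{X+X'}$ is Equation \eqref{eq:tensor}.
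\end{proof}

An example shows how the proof copes with a cycle. Let $F$ have species $A,B$ and let $F'$ have species $C,D$. Suppose their only terminals are the ends of four wires, carrying flows $J_1$ from $A$ to $C$, $J_2$ from $B$ to $C$, $J_3$ from $B$ to $D$, and $J_4$ from $A$ to $D$. The steady state equations are
\[
\begin{array}{lcl}
v_A - J_1 - J_4 = 0, & \quad & v'_C + J_1 + J_2 = 0, \\[2pt]
v_B - J_2 - J_3 = 0, & & v'_D + J_3 + J_4 = 0.
\end{array}
\]
Each of the first three links equates two concentrations and replaces two equations by their sum. The successive sums are
\[
\begin{array}{rcl}
v_A + v'_C + J_2 - J_4 &=& 0, \\[2pt]
v_A + v_B + v'_C - J_3 - J_4 &=& 0, \\[2pt]
v_A + v_B + v'_C + v'_D + J_4 - J_4 &=& 0.
\end{array}
\]
The fourth wire now runs from the one remaining species to itself, and its flow cancels. We are left with the steady state equation of $F'F$.

\section{Conclusions}
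\label{sec:conclusions}

The crux of the original proof \cite[Sec.\ 8]{BP} is the exactness of
\[ \R^Y \xrightarrow{\;(o_*,\, -i'_*)\;} \R^S \oplus \R^{S'} \xrightarrow{\;q_*\;} \R^{S +_Y S'}, \]
deduced there from the fact that the free vector space functor preserves colimits. This exactness is itself a special case of Theorem \ref{thm:black}: take $X = Z = \emptyset$ and let both vector fields be constant. So every proof must yield it. In ours it is a consequence rather than a tool. All that survives of it is the remark that $a + J = 0$ and $a' - J = 0$ have a common solution $J$ if and only if $a + a' = 0$. Since each step is reversible, the two inclusions also need no separate treatment.

Fong and Sarazola's proof \cite[Sec.\ 7]{FS} rests on their theorem that the decorated corelation construction is functorial. Their method applies to many other kinds of network, and it shows that black-boxing preserves hypergraph structure. That refinement can be seen directly here. The Frobenius morphisms on a one-element set in $\Dynam$ are systems with one species and $v = 0$. By Equation \eqref{eq:steady}, their black-boxings say that all concentrations agree and that total inflow equals total outflow. This is the Frobenius structure on $\R \oplus \R$ that copies the first coordinate and adds the second, and Theorem \ref{thm:black} extends the statement to all finite sets by tensoring.

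Two other works are close in spirit. Baez, Coya and Rebro \cite{Props} black-box electrical circuits by cutting them into elementary pieces, using presentations of props by generators and relations. We need no presentation, since $\blacksquare$ is defined on all systems from the outset. Spivak \cite{Spivak} shows that steady states respect wiring diagrams, including feedback, for systems in which the outputs of one part set the parameters of another. In that setting no species are merged and no flows need to be balanced.

Finally, Lemma \ref{lem:link} only ever compares concentrations and adds or subtracts flows. We may thus let concentrations lie in any set $M$, let flows lie in any abelian group $G$, and let $v \maps M^S \to G^S$ be any function. Reading $Je_\sigma$ as the function equal to $J$ at $\sigma$ and zero elsewhere, the same proof gives a symmetric monoidal functor to the category of sets and relations. For instance, taking $M = [0,\infty)$ and $G = \R$ shows that black-boxing remains a functor when only nonnegative concentrations are allowed.

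\end{document}
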